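\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\title[$p$-Adic interpolation via the product formula]
{$p$-Adic interpolation of orbits via the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a rational self-map of $\PP^1$ and let $c$ be a point of $\PP^1$, both defined over a field of characteristic zero. Bell and Zhong proved that, in infinitely many non-archimedean completions of a finitely generated field of definition, a tail of the orbit of $c$ is interpolated along arithmetic progressions by convergent power series. Their proof rests on the $S$-unit theorem. We give a short proof in which the product formula takes its place, and which needs neither Diophantine approximation nor heights.
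\end{abstract}

\maketitle

\section{Introduction}

The idea of treating the index of a sequence as a $p$-adic variable goes back to the work of Skolem, Mahler and Lech on linear recurrences (see \cite{Lech}). In arithmetic dynamics it is applied to the orbit of a point under a map, and it is one of the main tools for the dynamical Mordell--Lang conjecture \cite{BGKT,BGT}.

Its success depends on the prime. Near a fixed point whose multiplier is a $p$-adic unit, orbits are analytic functions of time along arithmetic progressions \cite{RL,Poonen}. An infinite orbit that converges to an attracting or superattracting fixed point has no such description. For a rational map of the line, Bell and Zhong \cite[Theorem 1.1]{BZ} showed that suitable primes always exist. We give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $h:\PP^1\to\PP^1$ be a rational map over a field $L$ of characteristic zero, and let $c\in\PP^1(L)$. Fix any finitely generated subfield $K\subseteq L$ over which $h$ and $c$ are defined, and any finite set $\Sigma\subseteq K$. For infinitely many primes $p$ there are a completion $K_\pp$ of $K$, finite over $\QQ_p$, in which the elements of $\Sigma$ are integral, an integer $a\ge1$, and series $g_0,\dots,g_{a-1}\in K_\pp[[t]]$ converging on the closed unit disc, such that
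\begin{equation}\label{eq:main}
h^{an+i}(c)=g_i(n)\qquad\text{for $0\le i<a$ and all sufficiently large $n$.}
\end{equation}
\end{thm}

Equation \eqref{eq:main} is meant in the given coordinate $x$ on $\PP^1$, except in two degenerate cases:
\begin{enumerate}
\item[(a)] the orbit is finite and its cycle contains $\infty$;
\item[(b)] the orbit is infinite, $\deg h=1$, and $h(\infty)\ne\infty$.
\end{enumerate}
In these cases it is read, for each $i$, in a suitable one of the coordinates $x$ and $1/x$. The statement in \cite{BZ} needs such a convention too; see Remark \ref{rmk:chart}. The set $\Sigma$ yields the Zariski density statement that Bell and Zhong use to prove the dynamical Mordell--Lang conjecture for the product of $h$ with an \'etale map; see Remark \ref{rmk:dense}.

As in \cite{BZ}, we look for a prime modulo which the orbit lands on a fixed point with nonzero multiplier. Over number fields this strategy appears in work of Benedetto, Ghioca, Kurlberg and Tucker \cite{BGKT}, where the prime comes from Silverman's theorem on integral points in orbits \cite{Sil}, and hence from Diophantine approximation. Bell and Zhong pass to an iterate with four non-superattracting fixed points, and then combine the $S$-unit theorem over arbitrary fields of characteristic zero with Roquette's theorem on unit groups. A recent preprint of Zhang \cite{Zhang} takes another route. It uses local Galois theory and the Chebotarev density theorem to find primes for several maps at once over a number field, and a specialization argument to reach the dynamical Mordell--Lang conjecture for split maps over $\mathbb{C}$.

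We use one fixed point and one other preimage of it, placed at $0$ and $\infty$. If no prime is suitable, then the orbit consists of units of a finitely generated ring. By the product formula, a unit that is very small at some places is very large at another place. Since both $0$ and $\infty$ map to $0$, the next point of the orbit is very small at all of these places. Only finitely many places are involved, so this cannot go on, and the orbit is bounded. A short induction on the transcendence degree then shows that it is finite.

This argument is a form of Runge's method, which was applied to dynamics by Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ}. The closest earlier work is that of Towsley \cite[Theorem 2]{Tow}, who proved Silverman's theorem for a periodic target over a global field by Runge's method, using the factorization of high iterates and height estimates. Thus it was known that Diophantine approximation can be avoided in this step over number fields. Our contribution is Lemma \ref{lem:bounded}, which reduces the step to continuity at two points, together with Lemma \ref{lem:units}, which extends it to all finitely generated fields. We need no theorem on specializing infinite orbits and no separate treatment of isotrivial maps.

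The remaining steps are known, and we include their short proofs. Beyond basic facts on valued fields, we use the product formula for number fields and for function fields in one variable, the finiteness of the set of integers of a number field with bounded conjugates, Hensel's lemma, and the Nullstellensatz in the form that a field finitely generated as a ring is finite.

In \S\ref{inter} we interpolate orbits of maps that send $0$ and $\infty$ to $0$. In \S\ref{proof} we deduce Theorem \ref{thm:main} by a change of coordinate, and in \S\ref{conc} we comment on the primes that the proof finds.

\section{$p$-Adic interpolation}\label{inter}

This section concerns nonzero rational functions $f$ with $f(0)=f(\infty)=0$. These are the nonzero functions that can be written in the form
\begin{equation}\label{eq:f}
f(z)=P(z)/Q(z),\qquad P(0)=0,\quad Q(0)=1,\quad \deg P<\deg Q,
\end{equation}
with $P$ and $Q$ polynomials. For any absolute value on the ground field we then have
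\begin{equation}\label{eq:cont}
|f(u)|\to0\qquad\text{as $|u|\to0$ and as $|u|\to\infty$.}
\end{equation}
The first lemma is the heart of the proof.

\begin{lem}\label{lem:bounded}
Let $F$ be a field, let $|\cdot|_v$ for $v\in S$ be finitely many absolute values on $F$, and let $e_v$ be positive real numbers. Let $f\in F(z)$ be as in \eqref{eq:f}. Suppose that $u_0,u_1,\ldots\in F^*$ satisfy
\[
u_{n+1}=f(u_n)\qquad\text{and}\qquad\prod_{v\in S}|u_n|_v^{e_v}=1\qquad(n\ge0).
\]
Then there is $C\ge1$ such that $C^{-1}\le|u_n|_v\le C$ for all $n\ge 0$ and $v\in S$.
\end{lem}

\begin{proof}
Choose a subset $T\subseteq S$, as large as possible, for which there is an infinite set $J$ of indices such that $|u_n|_v\to0$ along $J$ for every $v\in T$.

Suppose that $T\neq\emptyset$. Since the product is $1$, there is $w\in S\setminus T$ such that $|u_n|_w$ is unbounded on $J$. After shrinking $J$ we have $|u_n|_w\to\infty$ along $J$. By \eqref{eq:cont}, $|u_{n+1}|_v\to0$ along $J$ for every $v\in T\cup\{w\}$. So the index set $J+1$ contradicts the choice of $T$.

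Hence $T=\emptyset$, and each sequence $|u_n|_v$ is bounded away from zero. Since the product is $1$, each is also bounded above.
\end{proof}

From now on, a finitely generated ring means a finitely generated $\ZZ$-algebra.

\begin{lem}\label{lem:units}
Let $R$ be a finitely generated domain of characteristic zero. Let $P,Q\in R[z]$ be as in \eqref{eq:f}, with the leading coefficient of $Q$ in $R^*$. Suppose that
\[
u_n\in R^*,\qquad Q(u_n)\in R^*,\qquad u_{n+1}=P(u_n)/Q(u_n)\qquad(n\ge0).
\]
Then the sequence $(u_n)$ takes only finitely many values.
\end{lem}

\begin{proof}
Fix finitely many generators of $R$ and let $F$ be its field of fractions. We use induction on the transcendence degree $r$ of $F$ over $\QQ$.

If $r=0$, then $F$ is a number field. Let $S$ consist of the archimedean places and the finitely many places at which some generator of $R$ is not integral. Units of $R$ have absolute value $1$ outside $S$. By the product formula, Lemma \ref{lem:bounded} applies, with $e_v$ the local degree. So the $u_n$ are bounded at every place of $S$. Hence there is an integer $N\ge1$ such that the $Nu_n$ are algebraic integers of $F$ with uniformly bounded conjugates, and there are only finitely many of these.

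If $r>0$, regard $F$ as a function field in one variable over a subfield $k$ of transcendence degree $r-1$. Let $S$ be the finite set of places of $F/k$ at which some generator of $R$ has a pole. The divisor of each $u_n$ is supported on $S$ and has degree zero. So Lemma \ref{lem:bounded} applies with $|u|_v=2^{-\ord_v(u)}$ and $e_v=\deg v$, and shows that the $u_n$ have only finitely many different divisors.

Now choose a place $w\notin S$ of $F/k$. Its residue field is finite over $k$, so reduction at $w$ maps $R$ onto a finitely generated domain of characteristic zero and transcendence degree less than $r$. Units map to units, so all the hypotheses are preserved. By induction, the $u_n$ have only finitely many different residues at $w$.

Finally, $u_n$ is determined by its divisor and its residue. Indeed, if $u_m$ has the same divisor and the same residue, then $u_m/u_n-1$ vanishes at $w$ and has no pole, and so it is $0$.
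\end{proof}

Lemma \ref{lem:units} will provide a maximal ideal. We turn it into a completion by the embedding argument of Lech \cite{Lech} and Cassels \cite{Cas}. Below, $E$ always denotes a finite unramified extension of some $\QQ_p$, and $\oo$ denotes its ring of integers, whose maximal ideal is $p\oo$.

\begin{lem}\label{lem:embed}
Let $F$ be a finitely generated field of characteristic zero. Every finite subset of $F$ lies in a finitely generated subring $R\subseteq F$ with the following property: for each maximal ideal $\mm$ of $R$ there is an embedding of $F$ into some $E$ under which $R\subseteq\oo$ and $\mm\subseteq p\oo$.
\end{lem}

\begin{proof}
Write $F=\QQ(\mathbf{s})(\theta)$, where $\mathbf{s}=(s_1,\dots,s_r)$ is a transcendence basis and $\theta$ has minimal polynomial $\mu$ over $\QQ(\mathbf{s})$. Express the given elements as polynomials in $\theta$ over $\QQ(\mathbf{s})$. Choose a nonzero $D\in\ZZ[\mathbf{s}]$ such that $A=\ZZ[\mathbf{s},1/D]$ contains the coefficients of these polynomials, the coefficients of $\mu$, and the inverse of the discriminant of $\mu$. Put $R=A[\theta]$.

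By the Nullstellensatz $R/\mm$ is a finite field, so we can choose $E$ with $\oo/p\oo=R/\mm$. Each residue class of $\oo$ is uncountable, so the residues of $s_1,\dots,s_r$ can be lifted, one at a time, to elements of $\oo$ that are algebraically independent over $\QQ$. This embeds $\QQ(\mathbf{s})$ in $E$. As $D\notin\mm$, it maps $A$ into $\oo$, compatibly with reduction. The residue of $\theta$ is a simple root of the reduction of $\mu$, so by Hensel's lemma it lifts to a root of $\mu$ in $\oo$. Sending $\theta$ to this root embeds $F$ in $E$, and the composite $R\to\oo\to\oo/p\oo$ is reduction modulo $\mm$.
\end{proof}

Write $E\langle t\rangle$ and $\oo\langle t\rangle$ for the rings of power series over $E$ and $\oo$ whose coefficients tend to zero. These are the series that converge on the closed unit disc. The ring $\oo\langle t\rangle$ is $p$-adically complete, so the elements of $1+p\oo\langle t\rangle$ are units. If $p$ is odd, then $\ord_p(j!)\le j/2$, and therefore
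\begin{equation}\label{eq:mahler}
\sum_{j\ge0}\alpha_j\binom{t}{j}\in\alpha_0+p\oo\langle t\rangle
\qquad\text{whenever $\alpha_j\in p^j\oo$ for all $j\ge 0$.}
\end{equation}
The proof of the next lemma is Poonen's argument \cite{Poonen}, preceded by a rescaling.

\begin{lem}\label{lem:local}
Let $p$ be odd and let $a$ be the order of $(\oo/p\oo)^*$. Let $f(z)=\lambda z+\sum_{j\ge2}f_jz^j\in\oo[[z]]$ with $\lambda\in\oo^*$, and let $b\in p\oo$ be nonzero. Then there is $G\in1+p\oo\langle t\rangle$ such that $f^{an}(b)=bG(n)$ for all $n\ge0$.
\end{lem}

\begin{proof}
The series $f(by)/b=\lambda y+\sum_{j\ge2}f_jb^{j-1}y^j$ lies in $\oo\langle y\rangle$ and is congruent to $\lambda y$ modulo $p$. Its $a$-th iterate $\psi$ therefore satisfies $\psi(y)\equiv\lambda^ay\equiv y\pmod p$. So the $\oo$-linear operator $\Delta H=H\circ\psi-H$ maps $\oo\langle y\rangle$ into $p\oo\langle y\rangle$, and $\alpha_j=(\Delta^jy)|_{y=1}$ lies in $p^j\oo$. By \eqref{eq:mahler}, the series $G(t)=\sum_j\alpha_j\binom tj$ lies in $1+p\oo\langle t\rangle$. The binomial theorem gives
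\[
G(n)=\bigl((1+\Delta)^ny\bigr)\big|_{y=1}=\psi^n(1)=f^{an}(b)/b.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
Let $F$ be a finitely generated field of characteristic zero and let $\Sigma\subseteq F$ be finite. Let $f\in F(z)$ satisfy $f(0)=f(\infty)=0$ and $f'(0)\ne0$, and let $u_n=f^n(u_0)$ be an infinite orbit in $\PP^1(F)$. Then there are an embedding of $F$ into some $E$ with $\Sigma\subseteq\oo$, an integer $a\ge1$, nonzero elements $b_i\in p\oo$, and series $G_i\in1+p\oo\langle t\rangle$ such that
\[
u_{an+i}=b_iG_i(n)\qquad\text{for $0\le i<a$ and all sufficiently large $n$.}
\]
\end{prop}

\begin{proof}
Since the orbit is infinite, no $u_n$ is $0$ or $\infty$. Write $f=P/Q$ as in \eqref{eq:f} with $P$ and $Q$ coprime, and choose $U,V\in F[z]$ with
\begin{equation}\label{eq:bezout}
UP+VQ=1.
\end{equation}
Put $\lambda=f'(0)=P'(0)$. Take a ring $R$ as in Lemma \ref{lem:embed} that contains $\Sigma$, $u_0$, the coefficients of $P,Q,U,V$, and the inverses of $2$, $u_0$, $\lambda$ and the leading coefficient of $Q$.

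There is an index $m$ with $u_m\in R^*$ and $P(u_m)Q(u_m)\notin R^*$. Otherwise every $u_n$ and every $Q(u_n)$ would be a unit, by induction on $n$, and the orbit would be finite by Lemma \ref{lem:units}. Choose a maximal ideal $\mm$ containing $P(u_m)Q(u_m)$, and embed $F$ in $E$ as in Lemma \ref{lem:embed}. Then $p$ is odd and $\lambda\in\oo^*$.

By \eqref{eq:bezout}, exactly one of $P(u_m)$ and $Q(u_m)$ lies in $p\oo$, so $|u_{m+1}|\ne1$. If $|u_{m+1}|>1$, then
\[
|Q(u_{m+1})|=|u_{m+1}|^{\deg Q}>|P(u_{m+1})|,
\]
and so $|u_{m+2}|<1$. Thus $u_{m+1}$ or $u_{m+2}$ lies in $p\oo$. Since $Q(0)=1$, the map $f$ is given on $p\oo$ by a series $\lambda z+\cdots\in\oo[[z]]$, and it maps $p\oo$ into itself. Hence $u_n\in p\oo$ for all $n\ge N:=m+2$.

Let $a$ be as in Lemma \ref{lem:local}, and apply that lemma to $b_i=u_{aN+i}$. If $G$ is the resulting series, then $G_i(t)=G(t-N)$ lies in $1+p\oo\langle t\rangle$ and satisfies $u_{an+i}=b_iG_i(n)$ for $n\ge N$.
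\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proof}

To apply Proposition \ref{prop:main} we need a fixed point with nonzero multiplier. Its existence is a classical consequence of the fixed point formula \cite[\S12]{Mil}.

\begin{lem}\label{lem:fixed}
A rational map $h$ of degree $d\ge2$ over an algebraically closed field of characteristic zero has a fixed point that is not a critical point.
\end{lem}

\begin{proof}
Choose a coordinate in which $\infty$ is not fixed. Then $1/(x-h(x))$ vanishes at $\infty$ and has $d+1$ poles $\gamma_0,\dots,\gamma_d$, counted with multiplicity, namely the fixed points of $h$. If $h'(\gamma_j)=0$ for all $j$, then every pole is simple with residue $1$, and so
\[
\frac1{x-h(x)}=\sum_{j=0}^d\frac1{x-\gamma_j}.
\]
Multiplying by $x$ and evaluating at $\infty$ gives $1=d+1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
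It is enough to find one prime for each $\Sigma$, because adding $1/p$ to $\Sigma$ excludes a prime $p$ that has already been found.

It is also enough to embed $K$ into some $E$, with $\Sigma\subseteq\oo$, and to find the $g_i$ in $E\langle t\rangle$. To see this, let $K_\pp$ be the closure of $K$ in $E$, and apply a $K_\pp$-linear projection $E\to K_\pp$ to the coefficients of $g_i$. The projection is continuous, since $E$ is finite over $K_\pp$. So the new series converges on the closed unit disc, and it agrees with $g_i$ at every integer $n$ with $g_i(n)\in K$.

\smallskip
\emph{Case 1: the orbit is infinite and $\deg h\ge2$.} Let $\gamma\in\PP^1(\overline K)$ be a fixed point given by Lemma \ref{lem:fixed}. It has multiplicity one in the fibre $h^{-1}(\gamma)$, so this fibre contains a point $\beta\ne\gamma$. Let $F$ be a finite extension of $K$ over which $\beta$ and $\gamma$ are defined, and put
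\[
\phi(z)=\begin{cases}
(\gamma+\beta z)/(1+z)&\text{if $\beta,\gamma\ne\infty$,}\\
\gamma+z&\text{if $\beta=\infty$,}\\
\beta+1/z&\text{if $\gamma=\infty$.}
\end{cases}
\]
Then $\phi$ is an automorphism of $\PP^1$ with $\phi(0)=\gamma$ and $\phi(\infty)=\beta$. So Proposition \ref{prop:main} applies to $f=\phi^{-1}\circ h\circ\phi$ and $u_0=\phi^{-1}(c)$. Both $G_i$ and $1+b_iG_i$ lie in $1+p\oo\langle t\rangle$, and $b_i\ne0$, so $b_iG_i$ and $1+b_iG_i$ are units of $E\langle t\rangle$. Hence $g_i=\phi(b_iG_i)$ lies in $E\langle t\rangle$, and for large $n$ we have
\[
g_i(n)=\phi(u_{an+i})=h^{an+i}(c).
\]

\smallskip
\emph{Case 2: the orbit is infinite and $\deg h=1$.} Represent $h$ by a matrix $M\in\mathrm{GL}_2(K)$, and represent $c$ by the column vector $\mathbf{c}=(c,1)^{T}$, or by $(1,0)^T$ if $c=\infty$. By Lemma \ref{lem:embed}, with any maximal ideal, we can embed $K$ into some $E$ so that $\oo$ contains $\Sigma$, $1/2$, and the entries of $M$, $M^{-1}$ and $\mathbf{c}$. Let $a$ be the order of $M$ in the finite group $\mathrm{GL}_2(\oo/p\oo)$, and set
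\[
\begin{pmatrix}A_i(t)\\B_i(t)\end{pmatrix}=\sum_{j\ge0}\binom tj(M^a-I)^jM^i\mathbf{c}.
\]
By \eqref{eq:mahler}, this vector has entries in $\oo\langle t\rangle$ and is congruent modulo $p$ to the constant vector $M^i\mathbf{c}$, which is nonzero modulo $p$. So $B_i$ or $A_i$ is a unit of $\oo\langle t\rangle$. The value of the vector at $t=n$ is $M^{an+i}\mathbf{c}$. Thus \eqref{eq:main} holds with $g_i=A_i/B_i$ in the coordinate $x$, or with $g_i=B_i/A_i$ in the coordinate $1/x$. If $h(\infty)=\infty$, then $c\ne\infty$ and we may take the second row of $M$ to be $(0,1)$. In that case $B_i=1$, and the coordinate $x$ serves for every $i$.

\smallskip
\emph{Case 3: the orbit is finite.} This includes the case of constant $h$. Take any embedding with $\Sigma\subseteq\oo$ given by Lemma \ref{lem:embed}, let $a$ be the length of the cycle, and take the $g_i$ to be constants. The coordinate $1/x$ is needed only if $\infty$ lies in the cycle.
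\end{proof}

We add two remarks comparing the statement with that of \cite{BZ}.

\begin{rmk}\label{rmk:dense}
Theorem \ref{thm:main} contains the stronger assertions of \cite[Remarks 3.2 and 3.3]{BZ}. Let $R_0$ be any finitely generated ring with field of fractions $K$, and consider the completions in which $R_0$ is integral and the orbit is interpolated as in \eqref{eq:main}. Given a nonzero $\rho\in R_0$, let $\Sigma$ consist of $1/\rho$ and a set of generators of $R_0$. The theorem gives such completions with $|\rho|=1$. So $0$ is the only element of $R_0$ that has absolute value less than $1$ in all of them. In other words, the corresponding maximal ideals are Zariski dense in $\operatorname{Spec}R_0$.
\end{rmk}

\begin{rmk}\label{rmk:chart}
The convention following Theorem \ref{thm:main} cannot be dropped. This is clear in case (a). For case (b), take $h(x)=x/(x+1)$ and $c=1$, so that $h^n(c)=1/(n+1)$. If \eqref{eq:main} held in the coordinate $x$ for $i=a-1$, in any non-archimedean completion, then $a(t+1)g_{a-1}(t)-1$ would vanish at all large integers. By Strassman's theorem, a nonzero series converging on the closed unit disc has only finitely many zeros there. So this series would be zero, whereas its value at $t=-1$ is $-1$.

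If one is free to enlarge $K$ and conjugate $h$, as in the proof in \cite{BZ}, then both cases disappear. In case (a), move a point outside the orbit to $\infty$. In case (b), move a fixed point of $h$ to $\infty$.
\end{rmk}

\section{Concluding remarks}\label{conc}

A familiar example shows which primes the proof finds. For $h(x)=x^2$ and $c=2$ we have $\gamma=1$ and $\beta=-1$, and then
\[
f(z)=\frac{2z}{1+z^2},\qquad u_n=\frac{1-2^{2^n}}{1+2^{2^n}}.
\]
The primes at which some $u_n$ is small are the prime factors of the Fermat numbers. In this example Lemma \ref{lem:units} amounts to Goldbach's observation that there are infinitely many of them.

The argument gives no lower bound for the density of the primes it finds. It also gives no reason for the sets of primes attached to two different orbits to meet, so it does not yield simultaneous interpolation for several maps. For those questions we refer to the Galois-theoretic approach of \cite{Zhang}.

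\end{document}
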